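\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\newcommand\dfn{\bf}
\newcommand\PP{\mathbb P}
\newcommand\Aff{\mathbb A}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\EE{\mathcal E}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sur{\mathrm{Sur}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\dv{\underline{\dim}\,}

\begin{document}
\pagestyle{plain}

\title{Quiver loci need not be Frobenius split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A {\em quiver locus} is an orbit closure in the space of representations
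  of a quiver. In type $A$ these have the same singularities as Schubert
  varieties, so they are Frobenius split in characteristic $p$ and of klt
  type in characteristic $0$. In type $D$ they are normal and
  Cohen-Macaulay, with rational singularities in characteristic $0$
  [Bobi\'nski-Zwara 2002]. We show that the stronger properties fail in
  type $D$. We construct a quiver locus of type $D_{78}$, defined over $\Z$,
  that is not Frobenius split in any positive characteristic and is not of
  klt type in characteristic $0$. A splitting of it would produce a
  hypersurface in $\PP^5$ with impossibly high multiplicities at $37$ points.

  It follows that Dynkin quiver loci have singularities found on no Schubert
  or Richardson variety of any symmetrizable Kac-Moody type. It also follows
  that $GL_a\times GL_b$-orbit closures in flag manifolds, and Borel orbit
  closures in products of two Grassmannians, need not be Frobenius split
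  or of klt type.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Frobenius splittings}
Let $k$ be an algebraically closed field, and $X$ a variety over $k$.
If $k$ has characteristic $p>0$, a {\dfn Frobenius splitting} of $X$ is an
additive map of sheaves $\varphi:\OO_X\to\OO_X$ with
$$ \varphi(f^pg)=f\varphi(g), \qquad \varphi(1)=1. $$
We call $X$ {\dfn split} if it has one. (For affine $X$ this is the same as
$F$-purity.) If $k$ has characteristic $0$, a normal variety $X$ is of
{\dfn klt type} if locally there is an effective $\mathbb Q$-divisor $\Delta$
making $(X,\Delta)$ Kawamata log terminal. This condition implies both
rational singularities and the splitting of almost all reductions mod $p$.

Schubert varieties have both properties \cite{MR,KuS}. So do the images
$G\cdot Z$ of many Kempf collapsings $G\times^PZ\to G\cdot Z$. When the
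subspace $Z$ is a completely reducible $P$-module in characteristic $0$,
Kempf \cite{K} proved that $G\cdot Z$ has rational singularities.
L\H{o}rincz \cite{Lo} improved this to strongly $F$-regular type, and obtained
splittings in characteristic $p$ under a good filtration hypothesis.
We will see that these improvements do not extend to the collapsings onto
Dynkin quiver loci that Knutson and Shimozono used in \cite{KS}.

The obstruction comes from projective geometry. Fix $N\geq 3$, a nonempty open
subset $C$ of an affine space, and morphisms $o_1,\ldots,o_s:C\to\PP^N$ whose
values at each $c\in C$ are distinct. The {\dfn variety of planes} of this
family of configurations is
$$ X=\{(c,x,\Pi_1,\ldots,\Pi_s) : c\in C,\ x\in\PP^N,\
   \Pi_t\subset\PP^N \text{ a plane containing $x$ and $o_t(c)$}\}. $$
Let $X^\circ\subset X$ be the open set where $x\neq o_t(c)$ for all $t$.

\begin{Theorem}\label{thm:planes}
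  Let $k$ have characteristic $p>0$. If $X^\circ$ is split, then for every
  $c\in C$ there is a nonzero form on $\PP^N$ of degree $(N+1)(p-1)$ having
  multiplicity at least $(N-2)(p-1)$ at each of $o_1(c),\ldots,o_s(c)$.

  There is a set of $37$ points in $\PP^5$ for which no such form exists.
\end{Theorem}

\subsection{Quiver loci}
Let $Q=(Q_0,Q_1)$ be a {\dfn Dynkin quiver}, i.e.\ an orientation of a diagram
of type $A$, $D$, or $E$, and write $ta,ha$ for the tail and head of an arrow
$a$. Given a dimension vector $d$, the group $GL=\prod_{i\in Q_0}GL(k^{d(i)})$
acts on
$$ \Hom(Q,d)=\bigoplus_{a\in Q_1}\Hom_k(k^{d(ta)},k^{d(ha)}). $$
Its orbits are the isomorphism classes of representations $V$ of $Q$ with
$\dv V=d$. The closure $\Omega_V$ of the orbit of $V$ is a
{\dfn quiver locus}.

\begin{Theorem*}
  \begin{itemize}
  \item \cite{R} Each Dynkin quiver locus is desingularized by a Kempf
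    collapsing.
  \item \cite{LM,BZ1,BZ2,KR1} In type $A$, quiver loci have the singularities
    of Schubert varieties. In characteristic $p$, one splitting of
    $\Hom(Q,d)$ is compatible with all of them.
  \item \cite{BZ2,KR2} In type $D$, quiver loci are normal and Cohen-Macaulay
    in every characteristic, and have rational singularities in
    characteristic $0$.
  \end{itemize}
\end{Theorem*}

Our second result says that a splitting of a quiver locus splits a certain
quotient of a vector space by a nonreductive group. If an algebraic group $H$
acts on a variety $Y$, say that $Y$ is {\dfn split modulo $H$} if there are
additive maps $\varphi:\OO(U)^H\to\OO(U)^H$, one for each $H$-stable open set
$U$, that commute with restriction and satisfy the two identities above.
A representation $R$ is {\dfn rigid} if $\Ext^1_Q(R,R)=0$.

\begin{Theorem}\label{thm:quotient}
  Let $R,M$ be representations of a Dynkin quiver, with $R$ rigid and $M$
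  having no nonzero injective summand. Assume that the nonsurjective maps have
  codimension at least $2$ in $\Hom_Q(R,M)$.

  Then there is an injective representation $J$, whose dimension vector
  depends only on those of $R$ and $M$, with the following property in
  characteristic $p$. If $\Omega_{M\oplus J}$ is split, then $\Hom_Q(R,M)$ is
  split modulo $\Aut(M)$.
\end{Theorem}

In type $D$ these quotients can see arbitrary configurations of points.
Let $s=37$, and let $Q$ be the quiver of type $D_{2s+4}=D_{78}$ given by
\begin{equation}\label{eq:quiver}
  (-s-1)\leftarrow(-s)\leftarrow\cdots\leftarrow(-1)\leftarrow 0
  \rightarrow 1\rightarrow\cdots\rightarrow s\
  \begin{matrix}\nearrow\\ \searrow\end{matrix}\
  \begin{matrix}\ell^+\\[3ex] \ell^-\end{matrix}
\end{equation}
For a connected set $\Sigma$ of vertices, let $[\Sigma]$ be the representation
with $k$ at each vertex of $\Sigma$, zero elsewhere, and identity maps along the
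arrows within $\Sigma$. Put
$$ A=[-s-1,\ldots,s,\ell^-],\qquad A'=[-s,\ldots,s,\ell^+],\qquad
   W_t=[t-s-1,\ldots,t] $$
for $1\leq t\leq s$. Here is our main result.

\begin{Theorem}\label{thm:main}
  Let $M=A\oplus A'^{\,\oplus s}\oplus W_1\oplus\cdots\oplus W_s$. There is an
  injective representation $J$ of $Q$, with multiplicities independent of $k$,
  such that the quiver locus $\Omega=\Omega_{M\oplus J}$
  \begin{itemize}
  \item is not Frobenius split, if $k$ has any positive characteristic, and
  \item is not of klt type, if $k$ has characteristic $0$.
  \end{itemize}
\end{Theorem}

Adding vertices of dimension $0$ gives such a locus in type $D_n$ for every
$n\geq 78$.

\begin{Corollary*}
  \begin{enumerate}
  \item In characteristic $p$, no desingularization of $\Omega$ is split.
    In characteristic $0$, $\Omega$ is not the quotient of an affine variety
    of klt type by a reductive group.
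  \item In every characteristic, $\Omega$ has a singularity that is not
    smoothly equivalent to any singularity of a Schubert or Richardson variety
    in the flag variety of a symmetrizable Kac-Moody group.
  \item For suitable $a,b$, there is a $GL_a\times GL_b$-orbit closure in the
    manifold of flags in $k^{a+b}$ that is not even locally split in
    characteristic $p$, and not of klt type in characteristic $0$. The same
    holds for a Borel orbit closure in $\Gr(a,k^{a+b})\times\Gr(b,k^{a+b})$.
  \end{enumerate}
\end{Corollary*}

The positive formulae for type $A$ quiver polynomials in \cite{KMS,KKR} rest on
Zelevinsky maps, which identify quiver loci with open pieces of Schubert
varieties, up to smooth factors. Kinser \cite{Ki} asked for a substitute in
types $D$ and $E$, and Kinser and Rajchgot \cite{KR2} found one in type $D$
using symmetric varieties. Part (2) shows that no flag variety could have
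served, even for one locus at a time.

The closest earlier results concern {\em simultaneous} splitting. Brion
\cite{Br} observed that orbit closures of spherical subgroups can have
nonreduced intersections. Kinser and Rajchgot \cite[Section 8]{KR2} showed that
the type $D$ quiver loci in a given $\Hom(Q,d)$ need not be compatible with a
common splitting, answering a question of Achinger and Perrin \cite{AP}. Those
examples do not rule out a separate splitting for each orbit closure. In the
positive direction, splittings of various orbit closures in flag manifolds were
constructed in \cite{HT,BS}. To our knowledge, Theorem \ref{thm:main} gives the
first Dynkin quiver locus that is not itself split, and the first that is not
of klt type.

The idea of passing from the invariants of a unipotent group to forms with
prescribed multiplicities at many points is Nagata's \cite{Na} (see also
\cite{Mu}), and that of pushing splittings forward is from \cite{MR}.
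Our method does not settle type $E$; we comment on this in
Section \ref{sec:beyond}.

\section{Splittings, planes, and the proof of Theorem \ref{thm:planes}}
\label{sec:planes}

In this section $k$ has characteristic $p>0$. Our reference is
\cite[Chapter 1]{BK}.

\subsection{Moving splittings around}\label{ss:moving}
A variety is locally split exactly when the evaluation map
$\mathcal Hom(F_*\OO,\OO)\to\OO$ at $1$ is onto, where $F$ is the Frobenius.
So a locally split affine variety is split. This surjectivity can be checked on
an \'etale cover, and is unaffected by taking a product with affine space.
Hence if $Y'\to Y$ is smooth and $Y$ is locally split, so is $Y'$, and the
converse holds for smooth surjections. Finally, if a product $Y\times Y'$ is
split then so is $Y$: pull a function back, apply the splitting, and restrict
to $Y\times\{pt\}$.

\begin{Lemma}\label{lem:modulo}
  Let $H$ act on a smooth variety $Y$.
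  \begin{enumerate}
  \item If $Y$ is split modulo $H$, so is every $H$-stable open set $Y'$.
    If $Y\setminus Y'$ has codimension at least $2$, the converse holds.
  \item If the total space of an $H$-equivariant vector bundle over $Y$ is
    split modulo $H$, then so is $Y$.
  \item Let $q:Y\to B$ be a smooth surjection whose fibers are the $H$-orbits.
    Then $Y$ is split modulo $H$ if and only if $B$ is split.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In (1), the first claim is clear, and the second holds because
  $\OO(U)^H=\OO(U\cap Y')^H$. For (2), pull an invariant function back to the
  bundle, apply $\varphi$, and restrict to the zero section.

  In (3) the map $q$ is open, so the $H$-stable open sets are the sets
  $q^{-1}(U)$ with $U\subseteq B$ open. The two pullbacks of an invariant
  function to $q^{-1}(U)\times_Uq^{-1}(U)$ agree at every point. This fiber
  product is reduced, so they are equal, and the function descends to $U$.
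  Thus $\OO(q^{-1}(U))^H=\OO(U)$.
\end{proof}

\subsection{Thirty-seven points}

\begin{Lemma}\label{lem:points}
  Choose $\lambda\in k$ with $\lambda\neq0,1$ and $2\lambda\neq1$. Let
  $\Gamma\subset\Aff^5$ consist of the $32$ points of $\{0,1\}^5$ together with
  $\lambda$ times each of the five standard basis vectors. If $\mu\geq1$, no
  nonzero polynomial of degree at most $2\mu$ has multiplicity at least $\mu$
  at every point of $\Gamma$.
\end{Lemma}

\begin{proof}
  Let $f$ be such a polynomial, and put $y_i=x_i^2-x_i$. The map
  $y:\Aff^5\to\Aff^5$ is \'etale at each point of $\Gamma$. We can write
  $f=\sum_\alpha f_\alpha(x)\,y^\alpha$ uniquely with each $f_\alpha$ of degree
  at most $1$ in each variable, and then
  $$ \deg f=\max\{\deg f_\alpha+2|\alpha| : f_\alpha\neq0\}. $$
  Take $\alpha$ with $f_\alpha\neq0$ and $|\alpha|$ least. Then $f_\alpha$ is
  nonzero at some point of $\{0,1\}^5$. The $y_i$ are local coordinates
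  vanishing there, so $f$ has multiplicity exactly $|\alpha|$ at that point.
  Hence $|\alpha|\geq\mu$. The bound on $\deg f$ now forces $f=\Phi(y)$ for a
  form $\Phi$ of degree $\mu$.

  The $j$th extra point is sent by $y$ to a nonzero point of the $j$th
  coordinate axis, at which $\Phi$ must have multiplicity $\mu$. A form of
  degree $\mu$ with this property does not involve $y_j$. This holds for all
  $j$, so $\Phi=0$, a contradiction.
\end{proof}

\subsection{The variety of planes}

\begin{proof}[Proof of Theorem \ref{thm:planes}.]
  Let $S=C\times\PP^N$, let $\pi:X\to S$ be the projection, and let
  $\Gamma_t\subset S$ be the graph of $o_t$. These graphs are disjoint, and
  away from $\Gamma_t$ the choice of $\Pi_t$ is a $\PP^{N-2}$-bundle.

  Near a point of $\Gamma_t$ we use coordinates $(z,x_1,\ldots,x_N)$ on $S$,
  all vanishing at that point. Here $z$ is a system of affine coordinates on
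  $C$, and the $x_j$ are affine coordinates on $\PP^N$ with the coordinates of
  $o_t(c)$ subtracted off. So $\Gamma_t$ has ideal $\fa=(x_1,\ldots,x_N)$, and
  $\Pi_t$ is a $2$-dimensional subspace of $k^N$ containing
  $(x_1,\ldots,x_N)$. Up to permuting the $x_j$, the space of choices of
  $(c,x,\Pi_t)$ is covered by charts
  \begin{equation}\label{eq:chart}
    x_j=a_jx_1+b_jx_2\qquad(3\leq j\leq N)
  \end{equation}
  with free coordinates $z,x_1,x_2,a_j,b_j$. The other planes contribute
  projective bundles over these charts. Thus $X$ is smooth, and $\fa$ pulls
  back to the ideal $\fb=(x_1,x_2)$. In particular $X\setminus X^\circ$ has
  codimension $2$, so a splitting of $X^\circ$ extends to a splitting $\varphi$
  of $X$.

  We have $\pi_*\OO_X=\OO_S$, since this holds over the complement of the
  $\Gamma_t$, which have codimension $N$. So $\varphi$ induces a splitting
  $\psi$ of $S$. We claim that
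  \begin{equation}\label{eq:order}
    \psi(\fa^{pm+p-1})\subseteq\fa^m\qquad\text{for all }m\geq0.
  \end{equation}
  If $i+j=pm+p-1$ then $\lfloor i/p\rfloor+\lfloor j/p\rfloor\geq m$, so
  $x_1^ix_2^j$ is a multiple of the $p$th power of an element of $\fb^m$. Hence
  $\varphi(\fb^{pm+p-1})\subseteq\fb^m$. Also, a nonzero form in
  $x_1,\ldots,x_N$ stays nonzero under the substitution \eqref{eq:chart}, so a
  function on $S$ has the same order along $\fa$ as its pullback has along
  $\fb$. This proves \eqref{eq:order}.

  By \cite[Section 1.3]{BK}, $\psi$ is given by a nonzero section $g$ of
  $\omega_S^{1-p}$, i.e.\ a form on $\PP^N$ of degree $(N+1)(p-1)$ with
  coefficients in $\OO(C)$. In the completed local ring $k[[z,x]]$ we have
  $\psi(f)=\Tr(gf)$. Here $\Tr$ is $p^{-1}$-linear, sends the monomial with
  exponent vector $p\gamma+(p-1)\mathbf 1$ to the one with exponent vector
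  $\gamma$, and kills the remaining monomials. (We write $\mathbf 1$ for a
  vector of ones.)

  Suppose $g$ contains a monomial $x^\alpha z^\beta$ with
  $|\alpha|<(N-2)(p-1)$. Choose $\alpha',\beta'$ with entries in
  $\{0,\ldots,p-1\}$ such that
  $$ \alpha+\alpha'=p\gamma+(p-1)\mathbf 1,\qquad
     \beta+\beta'=p\delta+(p-1)\mathbf 1 $$
  for some nonnegative integer vectors $\gamma,\delta$. Then $x^\gamma z^\delta$
  occurs in $\psi(x^{\alpha'}z^{\beta'})$, so this function is not in
  $\fa^{|\gamma|+1}$. But
  $$ |\alpha'|=p|\gamma|+N(p-1)-|\alpha|\ \geq\ p(|\gamma|+1)+p-1, $$
  contradicting \eqref{eq:order}. So $g$ vanishes to order at least
  $(N-2)(p-1)$ along each $\Gamma_t$.

  For general $c$, the restriction of $g$ to $\{c\}\times\PP^N$ is nonzero and
  is the form we want. The existence of such a form is a closed condition on
  $c$, since it says that a system of homogeneous linear equations has a
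  nonzero solution. So one exists for every $c$.

  When $N=5$ the degree is $6(p-1)$ and the multiplicity is $3(p-1)$, so the
  last statement is Lemma \ref{lem:points} with $\mu=3(p-1)$.
\end{proof}

\section{Quiver representations and the proof of Theorem \ref{thm:quotient}}
\label{sec:reps}

\subsection{Extensions and injectives}
For representations $V,W$ of $Q$, the groups $\Hom_Q(V,W)$ and $\Ext^1_Q(V,W)$
are the kernel and cokernel of
\begin{align*}
  \bigoplus_{i\in Q_0}\Hom_k(V(i),W(i))&\longrightarrow
  \bigoplus_{a\in Q_1}\Hom_k(V(ta),W(ha)),\\
  (f_i)&\longmapsto\big(f_{ha}V(a)-W(a)f_{ta}\big),
\end{align*}
and the higher $\Ext$ groups vanish \cite{Ri}. When $V=W$ this map is the
derivative of the orbit map, so $\Ext^1_Q(V,V)$ is the normal space to the
orbit of $V$.

Write $S_i,P_i,I_i$ for the simple, projective, and injective indecomposables
at $i\in Q_0$. A representation $V$ is injective if and only if
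$\Ext^1_Q(S_i,V)=0$ for all $i$. An injective is determined by its dimension
vector. Quotients of injectives are injective, so if $J$ is injective and $M$
has no nonzero injective summand, then $\Hom_Q(J,M)=0$.

\subsection{A slice}
Let $R,M$ be as in Theorem \ref{thm:quotient}, and set
$$ \rho=1+\sum_{i\in Q_0}\dim R(i),\qquad
   I=\bigoplus_{i\in Q_0}I_i^{\,\oplus\rho},\qquad d=\dv R+\dv I. $$
Let $Z\subset\Hom(Q,d)$ be the affine subspace consisting of the
representations $V_\zeta$ on $R\oplus I$ given by
$$ V_\zeta(a)=\begin{pmatrix}R(a)&\zeta_a\\0&I(a)\end{pmatrix},
   \qquad \zeta_a\in\Hom_k(I(ta),R(ha)). $$
Our matrices act on column vectors, so $V_\zeta$ has $R$ as a
subrepresentation, with quotient $I$.

\begin{Lemma}\label{lem:slice}
  The action map $GL\times Z\to\Hom(Q,d)$ is smooth. If a quiver locus
  $\Omega\subseteq\Hom(Q,d)$ is split, then so is $Z\cap\Omega$.
\end{Lemma}

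\begin{proof}
  By equivariance it is enough to show that the derivative is onto at
  $(1,V)$, for $V\in Z$. This says that the composite
  $$ \Ext^1_Q(I,R)\to\Ext^1_Q(I,V)\to\Ext^1_Q(V,V) $$
  is onto. The first map is onto because $\Ext^1_Q(I,I)=0$. The second is onto
  because $\Ext^1_Q(R,V)=0$, which follows from
  $\Ext^1_Q(R,R)=\Ext^1_Q(R,I)=0$.

  The scheme-theoretic preimage of $\Omega$ is $GL\times(Z\cap\Omega)$. It is
  affine and smooth over $\Omega$, so the second claim follows from
  Subsection \ref{ss:moving}.
\end{proof}

\subsection{A vector bundle}
Let $H=\Aut(M)$, and let $\Sur\subset\Hom_Q(R,M)$ be the open set of
surjections. Let $\EE$ be the set of triples $(\alpha,\zeta,\beta)$, with
$\alpha\in\Sur$ and $\beta\in\bigoplus_i\Hom_k(I(i),M(i))$, such that
$(\alpha,\beta):V_\zeta\to M$ is a map of representations. The condition is
$$ \alpha_{ha}\zeta_a+\beta_{ha}I(a)=M(a)\beta_{ta}
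   \qquad\text{for all }a\in Q_1. $$
These equations are linear in $(\zeta,\beta)$, and have full rank because
$\alpha$ is onto. So $\EE$ is a vector bundle over $\Sur$. It is
$H$-equivariant, with $H$ acting by composition on $(\alpha,\beta)$. Let
$\EE^\circ\subseteq\EE$ be the $H$-stable open set where the representation
$\ker(\alpha,\beta)$ is injective.

\begin{Lemma}\label{lem:codim}
  The complement of $\EE^\circ$ has codimension at least $2$ in each fiber of
  $\EE\to\Sur$.
\end{Lemma}

\begin{proof}
  Fix $\alpha$, and let $R'=\ker\alpha$. Then $\ker(\alpha,\beta)$ is an
  extension of $I$ by $R'$. If we choose linear sections $\sigma_i$ of the
  $\alpha_i$, its class is represented by the maps
  $$ \zeta_a-R(a)\sigma_{ta}\beta_{ta}+\sigma_{ha}\beta_{ha}I(a)
     \ :\ I(ta)\to R'(ha). $$
  So the class depends linearly on $(\zeta,\beta)$. Every element of
  $\Ext^1_Q(I,R')$ occurs, as we see by taking $\beta=0$.

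  The extension is injective exactly when each connecting map
  $$ k^\rho=\Hom_Q(S_i,I)\longrightarrow\Ext^1_Q(S_i,R') $$
  is onto. Together these maps record the restriction of the class to the socle
  $\bigoplus_iS_i^{\,\oplus\rho}$ of $I$. Restriction is onto on $\Ext^1_Q$,
  since $\Ext^2_Q=0$. So the connecting maps depend linearly and surjectively
  on $(\zeta,\beta)$. Finally
  $$ \dim\Ext^1_Q(S_i,R')\leq\sum_{ta=i}\dim R'(ha)<\rho, $$
  so the nonsurjective maps out of $k^\rho$ have codimension at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}.]
  By Lemma \ref{lem:codim}, $\EE^\circ$ is nonempty. So there is an injective
  $J$ with $\dv J=d-\dv M$, and at every point of $\EE^\circ$ we have
  $\ker(\alpha,\beta)\cong J$ and $V_\zeta\cong M\oplus J$.

  Let $Z^\circ$ be the intersection of $Z$ with the orbit of $M\oplus J$. It is
  open in $Z\cap\Omega_{M\oplus J}$, and is smooth by Lemma \ref{lem:slice}.
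  Since $\Hom_Q(J,M)=0$, the surjections $M\oplus J\to M$ form a single
  $H$-orbit, and all have kernel $J$. The spaces $\Hom_Q(V_\zeta,M)$ have
  constant dimension on $Z^\circ$, so they form a vector bundle there, and
  $\EE^\circ$ is the open subset of this bundle consisting of the maps whose
  restriction to $R$ is onto. Hence the projection $q:\EE^\circ\to Z^\circ$ is
  smooth, and its nonempty fibers are the $H$-orbits.

  Now assume that $\Omega_{M\oplus J}$ is split. By Lemma \ref{lem:slice}, so
  is the open subset $q(\EE^\circ)$ of $Z\cap\Omega_{M\oplus J}$. Applying
  parts (3), (1), (2), (1) of Lemma \ref{lem:modulo} in that order, we find
  that
  $$ \EE^\circ,\qquad\EE,\qquad\Sur,\qquad\Hom_Q(R,M) $$
  are split modulo $H$. The second step uses Lemma \ref{lem:codim}, and the
  last uses the hypothesis on nonsurjective maps.
\end{proof}

\begin{Example}
  Let $Q$ be $1\to2$, and take $R=S_2^{\,\oplus e}$ and $M=S_2^{\,\oplus m}$
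  with $m<e$. Then $\Omega_{M\oplus J}$ is the determinantal variety of maps
  whose cokernel has dimension at least $m$, and $\Sur/\Aut(M)$ is a
  Grassmannian. So here Theorem \ref{thm:quotient} recovers a splitting of the
  Grassmannian from one of a determinantal variety.
\end{Example}

\section{Quivers of type $D$ and the proof of Theorem \ref{thm:main}}
\label{sec:typeD}

From now on $Q$ is the quiver \eqref{eq:quiver} with $s=37$, and $M$ is as in
Theorem \ref{thm:main}.

\subsection{The automorphisms of $M$}
Each of $A,A',W_t$ is a quotient of $P_0=[Q_0]$. Between two such
representations there is a nonzero map exactly when the support of the target
lies in the support of the source, and then the maps are the multiples of the
natural projection. So apart from scalars, the only maps among them are the
multiples of
\begin{equation}\label{eq:maps}
  A\to W_t\qquad\text{and}\qquad A'\to W_t\qquad(1\leq t\leq s).
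\end{equation}
None of $A,A',W_t$ is injective, since $I_i$ is supported on the path from $0$
to $i$, and their supports contain both $1$ and $-1$.

\subsection{A rigid representation}
For $2\leq|j|\leq s$ define
$$ L_j=\begin{cases}[-s,\ldots,j]&\text{if }j<0,\\
                    [j,\ldots,s,\ell^+]&\text{if }j>0,\end{cases}
   \qquad\quad
   j^*=\begin{cases}-s-1&\text{if }j<0,\\ \ell^-&\text{if }j>0.\end{cases} $$
There is a projective resolution $0\to P_{j^*}\to P_j\to L_j\to0$. So for any
$V$, the groups $\Hom_Q(L_j,V)$ and $\Ext^1_Q(L_j,V)$ are the kernel and
cokernel of the map $V(j)\to V(j^*)$ along the path from $j$ to $j^*$. This map
is an isomorphism for $V=P_0$ and $V=A$. Its target is zero when $V$ is $A'$,
one of the $W_t$, or one of the $L_{j'}$. Let
$$ K=P_0^{\,\oplus6}\oplus\bigoplus_{2\leq|j|\leq s}L_j,\qquad
   R=K\oplus P_0^{\,\oplus(2s+2)}. $$
By what we just said, $R$ is rigid. Also $M$ is generated by $M(0)$, which has
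dimension $2s+1$, so the nonsurjective maps $P_0^{\,\oplus(2s+2)}\to M$ have
codimension $2$. Hence Theorem \ref{thm:quotient} applies to $R$ and $M$.

Let $E=k^6$. The same description of $\Hom_Q(L_j,-)$ gives
\begin{align*}
  \Hom_Q(K,A)&=E,\\
  \Hom_Q(K,A')&=F:=E\oplus\mathrm{span}\{e_j:2\leq|j|\leq s\},\\
  \Hom_Q(K,W_t)&=F_t:=E\oplus\mathrm{span}\{e_j:2\leq|j|,\ t-s-1\leq j\leq t\},
\end{align*}
where $e_j$ is the natural map out of $L_j$. Note that $\dim F_t=s+5$.
Composition with the maps \eqref{eq:maps} gives the inclusion $E\subset F_t$
and the coordinate projection $\pi_t:F\to F_t$, respectively.

So a point of $\Hom_Q(K,M)$ is a tuple
$$ (x;\ u_1,\ldots,u_s;\ y_1,\ldots,y_s),\qquad
   x\in E,\quad u_i\in F,\quad y_t\in F_t. $$
The group $\Aut(M)$ acts by rescaling $x$ and the $y_t$, by letting $GL_s$ act
on $(u_1,\ldots,u_s)$, and by adding to each $y_t$ any linear combination of
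$x,\pi_tu_1,\ldots,\pi_tu_s$.

\subsection{Configurations of points}
Call $U\in\Gr(s,F)$ {\dfn transverse} if for all $t$, the space $\pi_tU$ has
dimension $s$ and $E+\pi_tU=F_t$. This is an open condition. For transverse $U$
the intersection
$$ o_t(U):=E\cap\pi_tU $$
is a line, i.e.\ a point of $\PP(E)=\PP^5$. It depends regularly on $U$, and
\begin{equation}\label{eq:quot}
  F_t/\pi_tU\ \cong\ E/o_t(U).
\end{equation}

\begin{Lemma}\label{lem:any}
  Every $s$-tuple of points of $\PP^5$ is $(o_1(U),\ldots,o_s(U))$ for some
  transverse $U$.
\end{Lemma}

\begin{proof}
  Represent the points by vectors $v_1,\ldots,v_s\in E$, and let $U$ be the
  span of
  $$ u_i=v_i+e_{i-s-2}+e_{i+1}\qquad(1\leq i\leq s), $$
  with the convention $e_{-s-1}=e_{s+1}=0$. Then
  $$ \pi_tu_i=\begin{cases}v_i+e_{i+1}&\text{if }i<t,\\
                           v_t&\text{if }i=t,\\
                           v_i+e_{i-s-2}&\text{if }i>t.\end{cases} $$
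  Each of the $s-1$ vectors $e_j$ in $F_t$ appears exactly once in this list.
  So $U$ is transverse, and $o_t(U)$ is spanned by $v_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
  Let $J$ be the injective that Theorem \ref{thm:quotient} gives for $R$ and
  $M$. Its dimension vector, and so its multiplicities, do not depend on $k$.

  First let $k$ have characteristic $p$, and suppose that $\Omega$ is split.
  Then $\Hom_Q(R,M)$ is split modulo $\Aut(M)$. It is an equivariant vector
  bundle over $\Hom_Q(K,M)$, so by Lemma \ref{lem:modulo}(2) the latter is
  split modulo $\Aut(M)$ as well.

  Use Lemma \ref{lem:any} to choose a transverse $U_0$ for which the $o_t(U_0)$
  are the $37$ points of Lemma \ref{lem:points}. Inside a big cell of
  $\Gr(s,F)$, choose an open neighborhood $C$ of $U_0$ consisting of transverse
  subspaces $U$ whose points $o_t(U)$ are distinct. Let $X$ be the variety of
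  planes of the family $o_1,\ldots,o_s:C\to\PP^5$.

  Let $Y\subset\Hom_Q(K,M)$ be the open set where $u_1,\ldots,u_s$ is a basis
  of some $U\in C$ and, for each $t$, the vectors $x,y_t$ are linearly
  independent modulo $\pi_tU$. It is $\Aut(M)$-stable. By \eqref{eq:quot}, the
  vectors $x,y_t$ span a $2$-dimensional subspace of $E/o_t(U)$, whose preimage
  in $E$ is a plane $\Pi_t\subset\PP^5$ through the distinct points $[x]$ and
  $o_t(U)$. This defines a map
  $$ Y\longrightarrow X^\circ,\qquad
     (x;u_\bullet;y_\bullet)\longmapsto(U,[x],\Pi_1,\ldots,\Pi_s). $$
  A point in the fiber consists of a basis of $U$, a nonzero vector $x$ in the
  line $[x]$, and for each $t$ a vector of $F_t$ that lies in the
  $(s+2)$-dimensional space determined by $\Pi_t$ but not in the hyperplane
  $kx+\pi_tU$. So the map is a locally trivial bundle with smooth fibers, and
  these fibers are the $\Aut(M)$-orbits. By parts (1) and (3) of Lemma
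  \ref{lem:modulo}, $X^\circ$ is split. Theorem \ref{thm:planes} at the point
  $c=U_0$ now contradicts Lemma \ref{lem:points}.

  Next let $k$ have characteristic $0$. The representation $M\oplus J$ is a sum
  of representations $[\Sigma]$, so it is defined over $\Z$. Let $\Omega_\Z$ be
  the scheme-theoretic image of its orbit map over $\Z$. For almost all $p$,
  the geometric fiber of $\Omega_\Z$ at $p$ is integral, contains the orbit,
  and has the same dimension as the orbit; so it is the quiver locus just
  considered. If $\Omega$ were of klt type, we could cover it by finitely many
  affine klt pairs. Almost all reductions of a klt pair to positive
  characteristic are strongly $F$-regular \cite{Ta}, and in particular split.
  So $\Omega$ would be locally split, hence split, in some characteristic $p$.
  We have shown that it is not.
\end{proof}

\begin{Remark}
  The vertex $\ell^-$ is what makes $\Hom_Q(L_j,A)$ vanish for $j>0$. If we
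  delete it, leaving a quiver of type $A$, then $x$ acquires the extra
  coordinates $e_j$ for $j>0$, and the locus $x\in\pi_tU$ is no longer a point
  for every $t$.
\end{Remark}

\subsection{Consequences}

\begin{proof}[Proof of the Corollary.]
  Being locally split is invariant under smooth equivalence, by Subsection
  \ref{ss:moving}. So is being of klt type: klt pairs pull back along smooth
  maps, and klt type descends along pure (e.g.\ faithfully flat) maps of affine
  varieties \cite{Zh}.

  (1) Since $\Omega$ is normal, a desingularization $\kappa$ has
  $\kappa_*\OO=\OO_\Omega$, so a splitting of its source would split $\Omega$.
  Reductive quotients of affine varieties of klt type are of klt type
  \cite{BGLM}.

  (2) Richardson varieties in these flag varieties, which include the Schubert
  varieties, are split in characteristic $p$ and of klt type in characteristic
  $0$ \cite{KuS}. But $\Omega$ is affine, so by Theorem \ref{thm:main} the
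  corresponding property fails near one of its points.

  (3) Let $G=GL_{a+b}$ and $L=GL_a\times GL_b$. By \cite[Theorem 1.1]{KR2},
  valid in every characteristic, for suitable $a,b$ there is an orbit closure
  $\Omega^\dagger\subseteq L\backslash G$ of a parabolic subgroup of $G$ having
  an open subset isomorphic to the product of $\Omega$ with a smooth affine
  variety. A Borel subgroup $B$ of that parabolic has finitely many orbits on
  $L\backslash G$, so $\Omega^\dagger$ is a $B$-orbit closure. Since
  $L\backslash G$ is an open $G$-orbit in the product of the two Grassmannians,
  the closure of $\Omega^\dagger$ there is our second example. The preimage of
  $\Omega^\dagger$ in $G$ maps smoothly onto both $\Omega^\dagger$ and an
  $L$-orbit closure in $G/B$, which is our first.
\end{proof}

\section{Beyond type $D$}\label{sec:beyond}

Knutson and Shimozono \cite{KS} proposed that for a general quiver, the
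$GL$-sweeps of Borel-invariant subspaces might behave better than the orbit
closures. By Reineke's theorem our $\Omega$ is such a sweep. So that good
behavior cannot include Frobenius splitting or klt singularities, even for
sweeps that have rational singularities.

Theorem \ref{thm:quotient} holds for every Dynkin quiver. Our use of it,
however, needs one summand $W_t$ for each of many points, with no maps between
different $W_t$, and this is why the rank is large. We have no reason to think
that $78$ is optimal. We do not know whether all quiver loci of types $E_6$,
$E_7$, $E_8$ are split, nor whether $\Omega$ is of log canonical type in
characteristic $0$.

\end{document}
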